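\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\OSG}{\mathcal{OSG}}
\newcommand{\ICG}{\mathcal{ICG}}
\newcommand{\lims}[1]{\widehat{#1}}
\newcommand{\maxlims}[1]{\widehat{#1}^{*}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oP}{\overline{P}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcounter{claimno}
\newcommand{\Claim}[1]{\par\medskip\noindent\refstepcounter{claimno}%
  \emph{Claim \textup{\arabic{claimno}:} #1}}

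\title[Maximum-Entropy String Graph Limits]{A Short Proof of the
Classification of Maximum-Entropy String Graph Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson and Uzzell classified the maximum-entropy graph limits of string graphs
by means of a general theorem on hereditary classes with three forbidden
induced subgraphs. We give a short, elementary proof of that theorem and of its
applications to string, outer-string and incomparability graphs. The proof
needs neither a removal lemma nor the Hatami--Janson--Szegedy structure theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Much of the asymptotic behavior of a hereditary class of graphs is governed by
those of its graph limits that have the greatest entropy. They determine the
growth rate of the class, and a large random member of the class is likely to be
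close to one of them \cite{HJS,JU}. Janson and Uzzell~\cite{JU} found all such
limits for string graphs, answering a question of Hatami, Janson, and
Szegedy~\cite{HJS}. In this note, we give a short proof of their classification
in its general form.

By a \emph{curve} we mean a continuous image of $[0,1]$ in the plane. A
\emph{string graph} is the intersection graph of finitely many curves. It is an
\emph{outer-string graph} if the curves can be chosen in a closed disk, each
with an endpoint on the boundary. The \emph{incomparability graph} of a finite
partial order joins two elements when they are incomparable. These three
hereditary classes are denoted by $\SG$, $\OSG$, and $\ICG$.

The proof in \cite{JU} has three stages. First, \cite[Theorem 1.9]{HJS} gives
the block structure of a maximum-entropy graphon. Next, the graphon is corrected
on a null set, keeping that structure, so that certain conditions hold at every
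tuple of points, including tuples with repetitions. This uses Petrov's removal
lemma~\cite{Petrov} together with details of its proof, which rests on the
theorems of Lebesgue, Tychonoff, and Ramsey. Finally, the diagonal blocks of the
corrected graphon are analyzed. Later, Pach, Reed, and Yuditsky~\cite{PRY}
determined the exact structure of almost all string graphs, by a considerably
longer argument based on~\cite{ABBM}. We know of no other proof of the general
theorem of~\cite{JU}.

We work with sets of tuples of positive measure instead of individual tuples,
so the second stage disappears. In this setting, one list of forbidden
configurations settles both the first stage and the third. The tools that
remain are Fubini's theorem, Ramsey's theorem, and a geometric series.

\subsection{Preliminaries}

We follow the notation of \cite{JU}; see \cite{Lovasz} for background. A
\emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Changing
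it on a null set, we may assume that it is Borel. For a graph $F$ on
$[n]=\{1,\dots,n\}$, put
\[
 \Psi_F(\xx)=\prod_{ij\in E(F)}W(x_i,x_j)
   \prod_{ij\notin E(F)}\bigl(1-W(x_i,x_j)\bigr),
 \qquad p(F,W)=\int_{[0,1]^n}\Psi_F,
\]
with products over pairs $i<j$. Graphons $W$ and $W'$ are \emph{equivalent},
written $W\cong W'$, if $p(F,W)=p(F,W')$ for all $F$. A sequence of graphs with
orders tending to infinity \emph{converges} to $W$ if, for each $F$, the induced
density of $F$ tends to $p(F,W)$. The \emph{entropy} of $W$ is
$\Ent(W)=\iint h(W)$, where $h(t)=-t\log_2t-(1-t)\log_2(1-t)$. Note that
$h(0)=h(1)=0$, and that $h(t)\le1$ with equality only at $t=1/2$.

For a class $\PP$, let $\lims{\PP}$ be the set of limits of sequences from
$\PP$, and let $\maxlims{\PP}$ consist of its elements of maximum entropy. Let
$\CC(t,s)$ be the class of graphs that can be partitioned into $s$ cliques and
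$t-s$ independent sets, with empty parts allowed. The \emph{coloring number}
$\col(\PP)$ is the supremum of those $t$ such that $\CC(t,s)\subseteq\PP$ for
some $0\le s\le t$.

\begin{definition}
Let $r\ge2$ and $a\in[0,1]$.
\begin{enumerate}
\item Put $I_0=[0,a/r)$, $I_1=[a/r,1/r)$, and $I_i=[(i-1)/r,i/r)$ for
$2\le i\le r$. The graphon $W^r_a$ is $1$ on each $I_i\times I_i$, is $0$ on
$I_0\times I_1$ and $I_1\times I_0$, and is $1/2$ elsewhere. Its entropy is
$1-1/r$.
\item A graph is \emph{$r$-canonical} if it can be partitioned into possibly
empty cliques $V_0,\dots,V_r$ with no edge between $V_0$ and $V_1$. (For $r=4$,
these are the canonical graphs of \cite{PRY}.)
\end{enumerate}
\end{definition}

\subsection{Main Results}

For $k\ge3$, the three forbidden graphs have as vertices the one-element and
two-element subsets of $[k]$, which we write as $i$ and $ij$. In $G_k$, two sets
are adjacent when they intersect. We obtain $B_k$ from $G_k$ by deleting all
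edges between two-element sets, and $H_k$ from $G_k$ by deleting only the three
edges among $12$, $13$, $23$. In particular $H_3=B_3$, so the case $r=2$ below
needs no separate treatment. In all three graphs,
\begin{equation}\label{eq:common}
 \text{$ij$ is adjacent to $i$ and to $j$, and disjoint sets are non-adjacent.}
\end{equation}

We prove the classification as a statement about a single graphon.

\begin{theorem}\label{th:graphon}
Let $r\ge2$, and let $W$ be a graphon with
\[
 p(G_{r+1},W)=p(B_{r+1},W)=p(H_{r+1},W)=0.
\]
Then $\Ent(W)\le1-1/r$. If equality holds, then $W\cong W^r_a$ for some
$a\in[0,1]$.
\end{theorem}

The main results of \cite{JU} follow. In these, graphons are identified up to
equivalence.

\begin{theorem}[\cite{JU}]\label{th:general}
Let $\PP$ be a hereditary class with $\col(\PP)=r$, where $2\le r<\infty$. If
none of $G_{r+1}$, $B_{r+1}$, $H_{r+1}$ belongs to $\PP$, then
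$\maxlims{\PP}\subseteq\{W^r_a:a\in[0,1]\}$.
\end{theorem}

\begin{theorem}[\cite{JU}]\label{th:string}
$\maxlims{\SG}=\{W^4_a:a\in[0,1]\}$.
\end{theorem}

\begin{theorem}[\cite{JU}]\label{th:outer}
$\maxlims{\OSG}=\{W^3_a:a\in[0,1]\}$.
\end{theorem}

\begin{theorem}[\cite{JU}]\label{th:incomp}
$\maxlims{\ICG}=\{W^2_a:a\in[0,1]\}$.
\end{theorem}

Several of our ingredients are borrowed. The forbidden graphs and their
partitions are those of \cite{JU}, which builds on Pach and T\'oth~\cite{PT};
similar partitions appear in \cite{PRY}. The idea of applying Tur\'an's theorem
to the set where $0<W<1$ is from \cite{HJS}, and combining it with Ramsey's
theorem is traditional for hereditary classes, see e.g.\ \cite{BT}. Tur\'an's
theorem for graphons, with its equality case, is known
(\cite{Pikhurko}, \cite[Corollary 16.11]{Lovasz}). We prove what we need of it in
a few lines, starting from the count of Chao and Yu~\cite[Section 2]{CY}, which is
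a limiting form of the Caro--Wei argument. The geometric arguments are also known,
and are included to make the proof complete.

\subsection{Results from Graph Limit Theory}

To form the random graph $G(n,W)$, take independent uniform points
$X_1,\dots,X_n$ in $[0,1]$ and, given these, join $i$ and $j$ independently with
probability $W(X_i,X_j)$. The only result on graph limits that we quote is that
$G(n,W)\to W$ almost surely \cite[Proposition 11.32]{Lovasz}. It gives the first
of the following implications for a hereditary class $\PP$; the second is
immediate from the definition of convergence.
\begin{align}
 G(n,W)\in\PP\text{ a.s.\ for every }n
   &\ \Longrightarrow\ W\in\lims{\PP},\label{eq:in}\\
 W\in\lims{\PP}\text{ and }F\notin\PP
   &\ \Longrightarrow\ p(F,W)=0.\label{eq:out}
\end{align}

Fix a graphon $W$. A pair of points $(x,y)$ is \emph{free} if $0<W(x,y)<1$. As
in \cite{JU}, a tuple $\xx$ is a \emph{witness} for $F$ if $\Psi_F(\xx)>0$.

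\begin{definition}\label{de:occur}
A measurable set $A\subseteq[0,1]$ \emph{supports} $F$ if the witnesses for $F$
with all coordinates in $A$ form a set of positive measure. A list of graphs
$(F_1,\dots,F_k)$ \emph{occurs} if there is a positive-measure set of tuples
$(\xx_1,\dots,\xx_k)$ such that each $\xx_i$ is a witness for $F_i$ and, for
$i\ne j$, every coordinate of $\xx_i$ forms a free pair with every coordinate
of~$\xx_j$.
\end{definition}

The order of a list is immaterial. We write $\overline F$ for the complement of
$F$, and $P_3$ for the path on three vertices. The following simple lemma takes
the place of the removal lemma.

\begin{lemma}\label{le:lists}
Let $W$ be a graphon and let $m\ge1$.
\begin{enumerate}
\item\label{li:glue} Suppose that $V(F)$ is partitioned into possibly empty sets
$V_1,\dots,V_k$, where $F[V_i]$ is isomorphic to an induced subgraph of $F_i$. If
$(F_1,\dots,F_k)$ occurs, then $p(F,W)>0$.
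\item\label{li:ramsey} Every set of positive measure supports $K_m$ or $\oK_m$.
\item\label{li:grow} If $(K_1,F_2,\dots,F_k)$ occurs, then so does
$(K_m,F_2,\dots,F_k)$ or $(\oK_m,F_2,\dots,F_k)$.
\end{enumerate}
\end{lemma}

Section~\ref{se:main} contains the proofs of Theorems \ref{th:graphon}
and~\ref{th:general}. The three applications are treated in Sections
\ref{se:string}--\ref{se:incomp}, and Lemma~\ref{le:lists} is verified in
Section~\ref{se:lists}.

\section{Proof of Theorems \ref{th:graphon} and \ref{th:general}}\label{se:main}

We first translate the hypothesis into lists that cannot occur. Two kinds of
list rule out $r+1$ pairwise free points, and this gives the entropy bound. In
the case of equality, $[0,1]$ splits into $r$ blocks, and the lists then
determine $W$ on each block.

\begin{proof}[Proof of Theorem~\ref{th:graphon}]
Let $m=|V(G_{r+1})|$, and write $K=K_m$ and $\oK=\oK_m$.

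\Claim{None of the following lists occurs:}\label{cl:lists}
\begin{itemize}
\item[(a)] a list in which at least two entries are $\oK$;
\item[(b)] $r$ copies of $K$, together with $K$ or $\oK$;
\item[(c)] $r-1$ copies of $K$, together with $P_3$, $\oK_3$, or $\oK$;
\item[(d)] $r-2$ copies of $K$, together with two copies of $\oP_3$.
\end{itemize}

Let $Q_\ell$ be the set of vertices whose largest element is $\ell$. It is a
clique in $G_{r+1}$, and for $\ell\ge4$ also in $H_{r+1}$. The claim follows by
applying Lemma~\ref{le:lists}(\ref{li:glue}) to these vertex partitions:
\[
\begin{array}{llll}
 & \text{graph} & \text{parts that are cliques} & \text{other parts}\\[2pt]
 \hline
 \text{(a)} & B_{r+1} & & \text{two independent sets}\\
 \text{(b)} & G_{r+1} & Q_2,\dots,Q_{r+1} & \{1\}\\
 \text{(c)} & G_{r+1} & Q_3,\dots,Q_{r+1} & \{1,12,2\}\cong P_3\\
 \text{(c)} & G_{r+1} & \{12,13,23\},\,Q_4,\dots,Q_{r+1} & \{1,2,3\}\cong\oK_3\\
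 \text{(d)} & H_{r+1} & Q_4,\dots,Q_{r+1}
     & \{1,13,23\}\cong\{2,12,3\}\cong\oP_3.
\end{array}
\]

\Claim{Almost every $(r+1)$-tuple of points contains a pair that is not
free.}\label{cl:clique}

Otherwise the list of $r+1$ copies of $K_1$ occurs. Applying
Lemma~\ref{le:lists}(\ref{li:grow}) to each entry in turn, we find that some list
of $r+1$ entries from $\{K,\oK\}$ occurs. Such a list is of type (a) or~(b), a
contradiction.

\Claim{$\Ent(W)\le1-1/r$.}\label{cl:bound}

Let $d(x)$ be the measure of $\{y:(x,y)\text{ is free}\}$, and let $\rho=\int d$.
Then $\Ent(W)\le\rho$, with equality only if $W=1/2$ on almost all free pairs.

Take independent uniform points $X_0,X_1,\dots$, and let $Z$ count the indices
$j\ge0$ such that $(X_i,X_j)$ is free for all $i<j$. The points with these indices
are pairwise free, so $Z\le r$ almost surely by Claim~\ref{cl:clique}. By Jensen's
inequality,
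\begin{equation}\label{eq:series}
 r\ \ge\ \mathbb{E}Z\ =\ \sum_{j\ge0}\int_0^1 d(x)^j\,dx
  \ \ge\ \sum_{j\ge0}\rho^j.
\end{equation}
Hence $\rho\le1-1/r$, which proves the claim.

\medskip
From now on, assume that $\Ent(W)=1-1/r$.

\Claim{There is a partition of $[0,1]$ into sets $J_1,\dots,J_r$ of measure $1/r$
such that $W\in\{0,1\}$ a.e.\ on each $J_i\times J_i$, and $W=1/2$ a.e.\
elsewhere.}\label{cl:blocks}

We have $\rho=1-1/r$, so equality holds throughout \eqref{eq:series}. The term
$j=2$ shows that $d=1-1/r$ a.e. Moreover, $Z=r$ almost surely, so the pairwise
free $r$-tuples have positive measure. By Claim~\ref{cl:clique} and Fubini's
theorem, we can therefore choose pairwise free points $x_1,\dots,x_r$ such that
\begin{enumerate}
\item\label{it:deg} $d(x_i)=1-1/r$ for each $i$;
\item\label{it:one} for a.e.\ $y$, the points $x_1,\dots,x_r,y$ are not pairwise
free;
\item\label{it:two} for each $i$ and a.e.\ $(y,z)$, the points $x_j$ ($j\ne i$),
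$y$, $z$ are not pairwise free.
\end{enumerate}
Let $J_i=\{y:(x_i,y)\text{ is not free}\}$. These $r$ sets have measure $1/r$ by
(\ref{it:deg}) and cover almost all of $[0,1]$ by (\ref{it:one}), so they form a
partition up to null sets. Thus almost every point of $J_i$ forms a free pair with
every $x_j$, $j\ne i$. By (\ref{it:two}), almost no pair in $J_i\times J_i$ is
free. The squares $J_i\times J_i$ have total measure $1/r=1-\rho$, so almost every
pair outside them is free. Since $\Ent(W)=\rho$, we have $W=1/2$ a.e.\ outside
them. Adjusting the $J_i$ by null sets proves the claim.

\Claim{Each $J_i$ supports $K$ and supports neither $P_3$ nor $\oK_3$. At most one
$J_i$ supports $\oP_3$.}\label{cl:support}

By Claim~\ref{cl:blocks}, if $J_i$ supports $F_i$ for every $i$, then
$(F_1,\dots,F_r)$ occurs. Lemma~\ref{le:lists}(\ref{li:ramsey}) lets us choose
every $F_i$ from $\{K,\oK\}$. By (a), at most one of them is $\oK$, and then by
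(c) none is. So every $J_i$ supports $K$, and the other assertions follow from (c)
and~(d).

\medskip
We finish with the parity argument familiar from balanced signed
graphs~\cite{Harary}. By Claims \ref{cl:blocks} and~\ref{cl:support}, almost every
triple in $J_i$ is a witness for a graph with one or three edges, that is,
\[
 W(x,y)+W(x,z)+W(y,z)\in\{1,3\}\qquad\text{for a.e.\ }(x,y,z)\in J_i^3,
\]
each term being $0$ or $1$. Fix $z\in J_i$ for which this holds for a.e.\ $(x,y)$,
and split $J_i$ into $J_i'=\{x\in J_i:W(x,z)=1\}$ and $J_i''=J_i\setminus J_i'$.
Then $W=1$ a.e.\ within each of these two sets, and $W=0$ a.e.\ between them. If
both have positive measure, then $J_i$ supports $\oP_3$. So, after renumbering,
$W=1$ a.e.\ on $J_i\times J_i$ for all $i\ge2$.

Thus $W$ agrees a.e.\ with a step function on the sets
$J_1',J_1'',J_2,\dots,J_r$. Its steps have the same measures and values as those
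of $W^r_a$, where $a/r$ is the measure of $J_1'$. Hence $W\cong W^r_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Choose $s$ with $\CC(r,s)\subseteq\PP$. Divide $[0,1]$ into $r$ equal intervals,
and let $U$ be the graphon that is $1$ within each of the first $s$ intervals, $0$
within each of the others, and $1/2$ between distinct intervals. Then
$G(n,U)\in\CC(r,s)$ almost surely, so $U\in\lims{\PP}$ by \eqref{eq:in}. Hence
every $W\in\maxlims{\PP}$ has $\Ent(W)\ge\Ent(U)=1-1/r$. By \eqref{eq:out},
Theorem~\ref{th:graphon} applies to $W$ and gives $W\cong W^r_a$ for some $a$.
\end{proof}

For the applications, we need not compute coloring numbers.

\begin{lemma}\label{le:criterion}
Let $r\ge2$. If a hereditary class $\PP$ contains every $r$-canonical graph and
none of $G_{r+1}$, $B_{r+1}$, $H_{r+1}$, then
$\maxlims{\PP}=\{W^r_a:a\in[0,1]\}$ up to equivalence.
\end{lemma}

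\begin{proof}
The graph $G(n,W^r_a)$ is almost surely $r$-canonical, with $V_i=\{j:X_j\in I_i\}$.
So $W^r_a\in\lims{\PP}$ by \eqref{eq:in}, and its entropy is $1-1/r$. By
\eqref{eq:out} and Theorem~\ref{th:graphon}, every element of $\lims{\PP}$ not
equivalent to some $W^r_a$ has smaller entropy.
\end{proof}

\section{Proof of Theorem~\ref{th:string}}\label{se:string}

We use the following classical form of the non-planarity of $K_5$. It is the case
$d=1$ of the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Matousek}, and is also
known as a case of the Hanani--Tutte theorem.

\begin{theorem}\label{th:K5}
Let $z_1,\dots,z_5$ be points in the plane, and for $i<j$ let $e_{ij}$ be a curve
from $z_i$ to $z_j$. Then $e_{ij}$ meets $e_{k\ell}$ for some four distinct indices
$i,j,k,\ell$.
\end{theorem}

The first half of the next proof follows \cite{PT,JU}. The second is the
construction of \cite{KGK}, in the form given in \cite[Example 2.4]{HJS}.

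\begin{proof}[Proof of Theorem~\ref{th:string}]
We check the hypotheses of Lemma~\ref{le:criterion} with $r=4$. Suppose that curves
$A_i$, $A_{ij}$ represent $G_5$, $B_5$, or $H_5$. Pick $z_i\in A_i$. By
\eqref{eq:common}, the set $A_i\cup A_{ij}\cup A_j$ is path-connected, so it
contains a curve $e_{ij}$ from $z_i$ to $z_j$. Again by \eqref{eq:common},
$e_{ij}$ and $e_{k\ell}$ are disjoint whenever the four indices are distinct. This
contradicts Theorem~\ref{th:K5}.

Now let $G$ be $4$-canonical, with cliques $V_0,\dots,V_4$. Draw the complete graph
on five points $z_0,\dots,z_4$, minus the edge $z_0z_1$, without crossings. Replace
each edge $z_iz_j$ by a thin bundle of arcs, disjoint except at their ends, with
one arc for each edge of $G$ between $V_i$ and $V_j$. Mark an interior point on
every arc. For $v\in V_i$, let $A_v$ consist of $z_i$ and, for each edge from $v$
to another clique, the part of the corresponding arc between $z_i$ and the mark.
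Traversing these parts out and back shows that $A_v$ is a curve with both endpoints
at $z_i$. Curves from the same clique share a point $z_i$, while curves $A_u$ and
$A_v$ from different cliques meet exactly when $uv\in E(G)$. Thus $G\in\SG$.
\end{proof}

\begin{remark}
The first half of this proof applies to any path-connected sets, and every
$4$-canonical graph is an intersection graph of plane convex sets~\cite{PRY}. So
Lemma~\ref{le:criterion} also recovers the result of \cite{JU} that intersection
graphs of plane convex sets have the same maximum-entropy limits as string graphs.
\end{remark}

\section{Proof of Theorem~\ref{th:outer}}\label{se:outer}

As in \cite{JU}, both planar arguments adapt to a disk.

\begin{proof}[Proof of Theorem~\ref{th:outer}]
We apply Lemma~\ref{le:criterion} with $r=3$. Suppose that $G_4$, $B_4$, or $H_4$
has an outer-string representation in a disk $D$. For $i\le4$, choose
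$z_i\in A_i\cap\partial D$, and define the curves $e_{ij}\subseteq D$ as in
Section~\ref{se:string}. Take $z_5\notin D$, and join it to each $z_i$ by a curve
$e_{i5}$ that meets $D$ only at $z_i$. If $i,j,k\le4$ are distinct, then
$z_i\notin e_{jk}$ by \eqref{eq:common}, so $e_{i5}$ misses $e_{jk}$. Once more,
Theorem~\ref{th:K5} is contradicted.

Given a $3$-canonical graph, place $z_0,z_2,z_1,z_3$ on $\partial D$ in this cyclic
order. The five chords other than $z_0z_1$ do not cross. Carrying out the
construction of Section~\ref{se:string} along these chords, inside $D$, gives an
outer-string representation.
\end{proof}

\section{Proof of Theorem~\ref{th:incomp}}\label{se:incomp}

That $G_3$ and $B_3$ are not incomparability graphs goes back to
Gallai~\cite{Gallai}, and the ordering of the cliques below is the one used
in~\cite{JU}.

\begin{proof}[Proof of Theorem~\ref{th:incomp}]
We apply Lemma~\ref{le:criterion} with $r=2$. Suppose that $G_3$ or $B_3=H_3$ is
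the incomparability graph of an order $\prec$. By \eqref{eq:common}, the three
singletons form a chain, say $i\prec j\prec k$, and $ik$ is comparable with $j$.
Then $ik\prec k$ or $i\prec ik$, although $ik$ is adjacent to both $i$ and $k$.
This is a contradiction.

Given a $2$-canonical graph, list its cliques in the order $V_0,V_2,V_1$. Put
$u\prec v$ if $u$ and $v$ are non-adjacent and the clique of $u$ precedes that of
$v$. If $u\prec v\prec w$, then $u\in V_0$ and $w\in V_1$, so $u\prec w$. Hence
$\prec$ is a partial order, and the given graph is its incomparability graph.
\end{proof}

\section{Proof of Lemma~\ref{le:lists}}\label{se:lists}

\begin{proof}[Proof of Lemma~\ref{le:lists}]
(\ref{li:glue}) From a tuple $(\xx_1,\dots,\xx_k)$ as in
Definition~\ref{de:occur}, keep the coordinates that correspond to
$V_1,\dots,V_k$. The result is a witness for $F$, because a free pair contributes a
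positive factor to $\Psi_F$ whether or not it corresponds to an edge. If the
witnesses for $F$ formed a null set, then so would the original tuples. Hence
$p(F,W)>0$.

(\ref{li:ramsey}) By Ramsey's theorem, there is an $N$ such that every graph on
$[N]$ has a clique or an independent set of size $m$. Given $\xx\in A^N$, join $i$
and $j$ when $W(x_i,x_j)>0$. Then $\xx$ is a witness for this graph, so some $m$ of
its coordinates form a witness for $K_m$ or $\oK_m$. If $A$ supports neither graph,
then $A^N$ is therefore a finite union of null sets, and $A$ is null.

(\ref{li:grow}) Let $Y$ be the set of tuples $\yy=(\xx_2,\dots,\xx_k)$ that satisfy
the conditions of Definition~\ref{de:occur} for $(F_2,\dots,F_k)$. Let $A_\yy$ be
the set of points that form a free pair with every coordinate of $\yy$. By Fubini's
theorem, $A_\yy$ has positive measure for a positive-measure set of $\yy\in Y$. By
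(\ref{li:ramsey}), some fixed $F\in\{K_m,\oK_m\}$ is supported by $A_\yy$ for a
positive-measure set of $\yy\in Y$. By Fubini's theorem again,
$(F,F_2,\dots,F_k)$ occurs.
\end{proof}

\end{document}
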